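# Exact Convergence Rate of Inexact Distributed Augmented Lagrangian Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider distributed augmented Lagrangian (AL) methods whose warm-started inner solver is only known to reduce its error by a factor $\xi$. Jakovetić, Moura and Xavier proved linear convergence when $\xi$ is smaller than a quantity that vanishes with the network's spectral gap. We determine the worst case exactly, for smooth strongly convex costs and for every $\xi\in(0,1)$, penalty and dual step-size. There is a closed-form step-size threshold, independent of the spectral gap. Below it the method converges linearly, with a factor determined by two scalar inequalities, and explicit examples attain this factor. At or above it, convergence can fail. The upper bound also holds in mean square, so four standard distributed AL methods converge linearly with any number of inner iterations.

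**Keywords:** Distributed optimization, augmented Lagrangian, inexact Uzawa method, worst-case rate.

## I. Introduction

### A. Motivation

The $N$ nodes of a connected network cooperate to solve
$$\text{minimize}\quad \sum_{i=1}^N f_i(x),\qquad x\in\mathbb R^d, \tag{1}$$
where node $i$ knows only $f_i$. Each $f_i$ is $m$-strongly convex with an $M$-Lipschitz gradient. AL methods give node $i$ a primal variable $x_i$ and a dual variable $\mu_i$. Let $F(x)=\sum_i f_i(x_i)$, let $\mathcal L$ be the weighted Laplacian of the network, and let $\rho\ge0$ be a penalty. The AL function and its minimizer are
$$L_a(x;\mu)=F(x)+\mu^\top x+\frac\rho2x^\top\mathcal Lx,\qquad x'(\mu)=\arg\min_xL_a(x;\mu). \tag{2}$$
The minimization couples the nodes, so in practice one performs a few inner iterations, starting from the previous primal point. Jakovetić, Moura and Xavier [1] model such schemes by
$$\|x(k+1)-x'(\mu(k))\|\le\xi\,\|x(k)-x'(\mu(k))\|, \tag{3}$$
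$$\mu(k+1)=\mu(k)+\alpha\mathcal Lx(k+1),\qquad \mu(0)=0. \tag{4}$$
Their main theorem assumes twice continuously differentiable costs, $\mathcal L\prec I$, and
$$\alpha\le m+\rho,\qquad \xi<\frac{\lambda_2\,m}{3(\rho+M)}, \tag{5}$$
where $\lambda_2$ is the spectral gap. It gives linear convergence with factor $\max\{\frac12+\frac32\xi,\ 1-\frac{\alpha\lambda_2}{\rho+M}+\frac{3\alpha\xi}{m}\}$. On a ring, (5) requires $\xi=O(N^{-2})$. We ask for which parameters (3)–(4) converges, and at what rate.

### B. Contributions

1. We find the exact stability threshold $\alpha^\star$ for every $\xi\in(0,1)$. It does not depend on $\lambda_2$. If $\lambda_N$ is the largest eigenvalue of $\mathcal L$ and $\rho\lambda_N\le3m$, then convergence is guaranteed if and only if
$$\alpha<2\,\frac{1-\xi}{1+\xi}\Big(\rho+\frac m{\lambda_N}\Big).$$

2. For every $\alpha<\alpha^\star$ we find the exact worst-case convergence factor $r^\star$ as a function of $(\alpha,\rho,\xi,m,M,\lambda_2,\lambda_N)$. It is an upper bound on every network. It is attained on every vertex-transitive network, and on every network when $\rho\lambda_N\le m$. For some parameters no quadratic cost attains it.

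3. We need neither second derivatives nor $\mathcal L\prec I$, and we allow random inner solvers. The four methods of [1] therefore converge linearly for every number of inner iterations.

4. As a complement, we show that the plain AL method reaches the optimal communication and gradient complexities when the inner accuracy is measured by function value.

The worst case is taken over all inner solvers that obey (3). A particular solver may do better.

### C. Related work

**Distributed AL methods.** Linear rates are known for several particular inner solvers: ADMM [2], one gradient step [3], [4], and any fixed number of gradient steps [5]. Those proofs use the form of the solver. The IDEAL framework [6] allows a general solver and adds dual momentum. Its analysis requires each inner run to reduce the error by a factor polynomial in the condition numbers. Warm-started approximate dual gradients are also studied in [7]. Complexity lower bounds were proved in [8] and matched, with primal gradients only, in [9].

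**Saddle point algorithms.** Iteration (3)–(4) is an inexact Uzawa method. Sufficient conditions on the inner accuracy, in other error measures, appear in [10]–[12]. We know of no earlier exact stability region or exact rate for (3)–(4).

**Worst-case analysis.** Our upper bound uses integral quadratic constraints, which were brought to optimization in [13]. They were applied to inexact gradient methods in the frequency domain in [14]. Reference [15] searches for Lyapunov certificates for primal-dual gradient methods, and [16] treats exact worst-case rates for gradient tracking. Building a worst case from a tight certificate is the idea of performance estimation [17]. What is new here is a multiplier that reduces the frequency condition to two real points, together with examples showing that the reduction loses nothing.

**Paper organization.** Section II gives the models and the algorithms. Section III states and proves the main theorem. Section IV applies it to distributed methods, Section V gives two examples, and Section VI concludes.

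**Notation.** We write $\mathcal L$ also for $\mathcal L\otimes I$, and $\mathcal L^\dagger$ for its pseudoinverse. The norm $\|\cdot\|$ is Euclidean, and $\|x\|_A^2=x^\top Ax$. We put
$$h=\frac{M+m}2,\quad \delta=\frac{M-m}2,\quad \gamma=\frac Mm,\quad \theta=\frac h{\sqrt{mM}},\quad u_+=\frac1{\lambda_2},\quad u_-=\frac1{\lambda_N}.$$
Thus $h^2=\delta^2+mM$ and $1<\theta\le\sqrt\gamma$.

## II. Distributed Augmented Lagrangian Algorithms

### A. Optimization and network models

**Assumption 1.** Each $f_i$ is $m$-strongly convex with an $M$-Lipschitz gradient, where $0<m<M$.

For real or complex vectors define
$$S(y,g)=\delta^2\|y\|^2-\|g-hy\|^2.$$
For real vectors this equals $(My-g)^\top(g-my)$. A standard consequence of Assumption 1 is
$$S\big(x-y,\ \nabla F(x)-\nabla F(y)\big)\ge0\qquad\text{for all }x,y. \tag{6}$$
Let $x^\star$ solve (1), and put $x^\bullet=1\otimes x^\star$ and $\mu^\bullet=-\nabla F(x^\bullet)$.

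**Assumption 2.** The network is connected and undirected, and $\mathcal L=I-W$. The matrix $W$ is symmetric and stochastic, and for $i\ne j$ we have $W_{ij}>0$ exactly on the edges.

We call a network *balanced* if, for each $\lambda\in\{\lambda_2,\lambda_N\}$, some matrix $U$ whose rows have unit length satisfies $\mathcal LU=\lambda U$. Every vertex-transitive weighted network is balanced, because its eigenprojectors have constant diagonal. This includes rings, tori and hypercubes with uniform weights.

Every pair $0<\lambda_2\le\lambda_N\le1$ occurs for a balanced network. Give the three perfect matchings of the complete graph on four nodes the weights $\lambda_2/4$, $\lambda_2/4$ and $(2\lambda_N-\lambda_2)/4$. The spectrum is then $0,\lambda_2,\lambda_N,\lambda_N$, and the eigenvectors can be taken with entries $\pm1$.

### B. Deterministic methods

For fixed $\mu$, the Jacobi and gradient maps are
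$$T(x)=(\nabla F+\rho I)^{-1}(\rho Wx-\mu),\qquad T(x)=x-\beta\big(\nabla F(x)+\rho\mathcal Lx+\mu\big). \tag{7}$$
Both fix $x'(\mu)$, and both need one exchange between neighbors. The deterministic methods of [1] obtain $x(k+1)$ by applying $T$ to $x(k)$ a total of $\tau$ times, with $\mu=\mu(k)$. They then perform (4).

### C. Randomized methods

In the randomized methods of [1], the nodes have independent rate-one Poisson clocks. When its clock ticks, node $i$ replaces $x_i$ by $[T(x)]_i$. The update (4) takes place every $\tau$ time units. The Jacobi map gives the randomized Gauss–Seidel method, and the gradient map gives the randomized gradient method.

## III. Analysis of Inexact Augmented Lagrangian Methods

### A. Inexact AL algorithm: convergence rate

A *run* is any sequence that satisfies (3)–(4), with $x(0)$ arbitrary. For a trial factor $r>\xi$, define
$$c=\frac{\xi^2}{r^2-\xi^2},\qquad \epsilon=\frac{\alpha\xi r}{r^2-\xi^2},\qquad \phi_\pm=\frac{\alpha}{1\mp r}+\alpha c-\rho,$$
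$$\sigma_0=\frac{\epsilon^2}{mM},\qquad K=\Big(\frac{1+r}{1-r}\Big)^2,\qquad R(u,\sigma)=\sqrt{(u^2+\sigma)\Big(\delta^2+\frac{\epsilon^2}\sigma\Big)}.$$
We call $r\in(\xi,1)$ *feasible* if there are numbers $\sigma_-,\sigma_+$ with
$$\sigma_0\le\sigma_-\le\sigma_+\le K\sigma_-, \tag{8}$$
$$R(u_-,\sigma_-)\le hu_--\phi_-, \tag{9a}$$
$$R(u_+,\sigma_+)\le\phi_+-hu_+. \tag{9b}$$
After squaring, each of (9a) and (9b) is a quadratic inequality in one unknown.

Next put $b_1=\frac{1+\xi^2}{2(1-\xi^2)}$, $b_2=\frac{\xi}{1-\xi^2}$ and $H=hu_-$, and define
$$\alpha^\star=\begin{cases}2\,\dfrac{1-\xi}{1+\xi}\,(\rho+mu_-), & \text{if }\ \xi\Big(1+\dfrac{\rho\lambda_N}m\Big)\Big(1-\dfrac1\gamma\Big)\le(1+\xi)^2,\\[3mm] \dfrac{\rho(\rho+2H)}{b_1(\rho+H)+\sqrt{b_1^2H^2+\theta^2b_2^2\,\rho(\rho+2H)}}, & \text{otherwise.}\end{cases} \tag{10}$$
The first case always applies when $\rho\lambda_N\le3m$.

**Theorem 1.** Let Assumptions 1 and 2 hold, and let $\xi\in(0,1)$, $\rho\ge0$ and $\alpha>0$.

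(a) If $\alpha<\alpha^\star$, there is a smallest feasible number $r^\star<1$, and every run satisfies
$$\|x(k)-x^\bullet\|\le\frac{2B}{1-r^\star}\,(r^\star)^k,\qquad B=\|x(0)-x^\bullet\|+\Big(\frac1m+\frac1{\alpha\xi\lambda_2}\Big)\|\mu^\bullet\|. \tag{11}$$
For a random inner solver, the same statement holds with $(\mathbb E\|\cdot\|^2)^{1/2}$ in place of $\|\cdot\|$ in (3) and (11).

(b) If $\alpha<\alpha^\star$ and the network is balanced, there are a dimension $d$, costs satisfying Assumption 1, and a run with
$$\|x(k)-x^\bullet\|=(r^\star)^k\,\|x(0)-x^\bullet\|>0\qquad\text{for all }k.$$

(c) If $\alpha\ge\alpha^\star$ and the network is balanced, there are quadratic costs and a run that does not converge. In the first case of (10), this holds on every network.

So $r^\star$ and $\alpha^\star$ cannot be improved in terms of the seven parameters. We have not optimized the prefactor in (11). The next result makes $r^\star$ more explicit. Put
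$$a_-=\frac{\alpha}{\rho+mu_-},\qquad a_+=\frac\alpha{\rho+Mu_+},\qquad \Gamma=\min\Big\{(1-\xi^2)\Big(1-\frac\alpha{\alpha^\star}\Big),\ \frac{\alpha}{\rho+hu_+}\Big\}.$$

**Corollary 2.** In (a) and (b), let $\alpha<\alpha^\star$.

(a) If $\rho\lambda_N\le m$, then $r^\star$ is attained on every network, with $d=1$, and
$$r^\star=\frac{\kappa+\sqrt{\kappa^2+4\xi}}2,\qquad \kappa=\max\{(1+\xi)a_--(1-\xi),\ (1-\xi)-(1+\xi)a_+\}.$$

(b) For every $\rho$, we have $\Gamma/2\le1-r^\star\le2\Gamma$.

(c) The infimum of $(r^\star)^2$ over all choices of $\alpha$ and $\rho$ is $\xi(\xi+\theta)/(1+\theta\xi)$.

(d) If $\xi<1/(\theta+\sqrt{\theta^2+3})$, then $\alpha^\star>\rho+mu_-$ for every $\rho$. If $\xi$ exceeds this bound, then $\alpha^\star<\rho$ for all large $\rho$.

Part (d) gives a direct comparison with (5). For the step-sizes allowed in [1], it replaces a tolerance of order $\lambda_2m/(\rho+M)$ by the sharp tolerance, which has order $\gamma^{-1/2}$.

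### B. Auxiliary results and proof of Theorem 1

We first center the problem. Replace $F(x)$ by $F(x+x^\bullet)+(\mu^\bullet)^\top x$, so that $\nabla F(0)=0$. Write
$$x_k=x(k)-x^\bullet,\qquad \mu_k=\mu(k)-\mu^\bullet,\qquad y_k=x'(\mu_k),\qquad g_k=\nabla F(y_k).$$
Then $\mu_k$ lies in the range of $\mathcal L$, and
$$g_k=-\mu_k-\rho\mathcal Ly_k,\qquad \mu_{k+1}=\mu_k+\alpha\mathcal Lx_{k+1}. \tag{12}$$
Condition (3) says that
$$w_k:=\xi^2\|x_k-y_k\|^2-\|x_{k+1}-y_k\|^2\ge0.$$
Conversely, every such sequence with $\mu_0$ in the range of $\mathcal L$ comes from a run. To see this, add $\mu_0^\top x$ to $F$ and put $\mu(k)=\mu_k-\mu_0$.

We will use three facts about $R$.

- $R^2=u^2\delta^2+\epsilon^2+\delta^2\sigma+u^2\epsilon^2/\sigma$ is convex in $\sigma$. It strictly decreases up to $\sigma=u\epsilon/\delta$ and strictly increases afterwards.
- For $\sigma\ge\sigma_0$, we have $R\ge\max\{u\delta+\epsilon,\theta\epsilon\}$ and $0\le\partial R/\partial u\le\sqrt{\delta^2+\epsilon^2/\sigma}\le h$.
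- Over $\sigma\ge\sigma_0$, the function $R(u_\pm,\cdot)$ is smallest at $s_\pm=\max\{u_\pm\epsilon/\delta,\sigma_0\}$. For $u_-$, the minimum is the following continuous, increasing function of $\epsilon$:
$$R_{\min}(\epsilon)=\begin{cases}u_-\delta+\epsilon,&\epsilon\delta\le mMu_-,\\ \sqrt{H^2+\theta^2\epsilon^2},&\text{otherwise.}\end{cases} \tag{13}$$

**Lemma 3 (Feasible factors).** A feasible $r$ exists if and only if $\alpha<\alpha^\star$. In that case $\sqrt{1-\Gamma}$ is feasible, and there is a smallest feasible $r$. Every feasible $r$ satisfies
$$r>r_0:=\max\{a_--1,\ 1-a_+\},\qquad r^2\ge\frac{\xi(\xi+\theta)}{1+\theta\xi}\ge\xi. \tag{14}$$

*Proof.* Let $D(r)=\frac1{1+r}+c$. Inequality (9a) has a solution $\sigma_-\ge\sigma_0$ if and only if
$$\alpha D(r)+R_{\min}(\epsilon)\le\rho+H. \tag{15}$$
Both $D(r)$ and $\epsilon/\alpha$ strictly decrease in $r$, and at $r=1$ they equal $b_1$ and $b_2$. The equation
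$$\alpha b_1+R_{\min}(\alpha b_2)=\rho+H \tag{16}$$
has an increasing left side, and hence a unique positive root. Solving it on each branch of (13) shows that this root is $\alpha^\star$. On the second branch, it is the smallest positive root of the quadratic obtained by squaring. So feasibility implies $\alpha<\alpha^\star$.

Conversely, let $t=\alpha/\alpha^\star<1$ and $r=\sqrt{1-\Gamma}$. Then $r^2-\xi^2\ge t(1-\xi^2)$ and $r\ge t$. Hence $\alpha D(r)\le\alpha^\star b_1$ and $\epsilon\le\alpha^\star b_2$, and (15) follows from (16). Take $\sigma_+=\sigma_-=s_-$. Then
$$R(u_+,s_-)\le R(u_-,s_-)+h(u_+-u_-)\le hu_+-\phi_-.$$
Also $\phi_++\phi_-\ge2\alpha/\Gamma-2\rho\ge2hu_+$. Together these give (9b).

Now let $r$ be any feasible number. Since $R\ge u\delta+\epsilon$, (9) implies
$$\phi_-+\epsilon\le mu_-,\qquad \phi_+-\epsilon\ge Mu_+. \tag{17}$$
As $0<\alpha c<\epsilon$, this gives $a_-<1+r$ and $a_+>1-r$. Adding (9a) and (9b) and using $R\ge\theta\epsilon$ gives $\theta\epsilon\le\alpha r/(1-r^2)$. This is the second claim in (14).

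Finally, $\delta^2\sigma\le R^2$ bounds $\sigma_\pm$. The feasible triples $(r,\sigma_-,\sigma_+)$ with $r\le\sqrt{1-\Gamma}$ therefore form a compact set. ∎

The next lemma sharpens the dual estimate of [1] in the case of an exact step.

**Lemma 4 (Exact step).** If $\mu$ is in the range of $\mathcal L$ and $y=x'(\mu)$, then $\|y\|\le\|\mu\|/m$ and $\|\mu+\alpha\mathcal Ly\|_{\mathcal L^\dagger}\le r_0\|\mu\|_{\mathcal L^\dagger}$.

*Proof.* By (6), $\nabla F(y)=Ay$ for a symmetric $A$ with $mI\preceq A\preceq MI$. Indeed, one can take $hI$ plus a multiple of a reflection. So $y=-(A+\rho\mathcal L)^{-1}\mu$, which gives the first claim.

The step multiplies $(\mathcal L^\dagger)^{1/2}\mu$ by $I-\alpha\mathcal L^{1/2}(A+\rho\mathcal L)^{-1}\mathcal L^{1/2}$. Compare $A$ with $mI$ and $MI$. On the range of $\mathcal L$, the subtracted matrix has its spectrum in $[a_+,a_-]$. ∎

For complex $z$ with $|z|=r$, $z\ne1$, put
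$$\phi(z)=\frac\alpha{1-z}+\alpha c-\rho,\qquad P_z(Y,Z)=\epsilon^2\|Y\|^2-\|Z-\phi(z)Y\|^2.$$
If $Z=\frac\alpha{1-z}X-\rho Y$, then
$$\xi^2\|X/z-Y\|^2-\|X-Y\|^2=\frac{(r^2-\xi^2)\,|1-z|^2}{\alpha^2r^2}\,P_z(Y,Z). \tag{18}$$
To check this, let $E=X-Y$ and $V=(z-1)Y$. Completing the square, the left side is
$$\frac{\xi^2}{r^2}\|E-V\|^2-\|E\|^2=\Big(1-\frac{\xi^2}{r^2}\Big)\Big(\frac{\epsilon^2}{\alpha^2}\|V\|^2-\|E+cV\|^2\Big).$$
Since $\frac\alpha{1-z}(E+cV)=Z-\phi(z)Y$, (18) follows.

**Lemma 5 (Two frequencies suffice).** Let $r<1$, and let $\sigma_\pm\ge\sigma_0$ satisfy (9). Put $\sigma(z)=\omega_0+\omega_1/|1-z|^2$, where
$$\omega_0=\frac{(1+r)^2\sigma_--(1-r)^2\sigma_+}{4r},\qquad \omega_1=\frac{(1-r^2)^2(\sigma_+-\sigma_-)}{4r}.$$
Then for $|z|=r$ and all $Y,Z\in\mathbb C^{Nd}$,
$$P_z(Y,Z)+\sigma(z)\,S(Y,\mathcal LZ)\le0.$$

*Proof.* The function $\sigma(z)$ is affine in $t=|1-z|^{-2}\in[(1+r)^{-2},(1-r)^{-2}]$, and $\sigma(\pm r)=\sigma_\pm$. Hence $\sigma(z)\ge\sigma_0$. By diagonalizing $\mathcal L$, we may treat one eigenvalue $\lambda$ at a time, with scalar $Y$ and $Z$.

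If $\lambda=0$, the expression is at most $(\epsilon^2-mM\sigma(z))|Y|^2\le0$.

Let $\lambda=1/u$ with $u\in[u_-,u_+]$, and put $G=\lambda Z$. We have
$$\min_G\big\{|uG-\phi Y|^2+\sigma|G-hY|^2\big\}=\frac{\sigma\,|\phi-hu|^2}{u^2+\sigma}\,|Y|^2.$$
It therefore suffices to prove
$$|\phi(z)-hu|^2\ge R(u,\sigma(z))^2. \tag{19}$$
Since $0\le\partial R/\partial u\le h$, (9) extends to every $u\in[u_-,u_+]$. This proves (19) at $z=\pm r$, which are the two endpoints for $t$.

On the circle $|z|=r$ we have $2\operatorname{Re}\frac1{1-z}=1+(1-r^2)t$. So the left side of (19) is affine in $t$. The right side is convex in $t$. Hence (19) holds on the whole circle. ∎

**Lemma 6 (Inner error).** Let $r$ be feasible and $n\ge1$. For arbitrary vectors $x_1,\dots,x_n$, the sequences defined by (12) satisfy
$$\xi^2r^{-2n}\|x_n-y_n\|^2+\sum_{k=1}^{n-1}r^{-2k}w_k\le\|x_1-y_0\|^2+\alpha^{-2}\|\mathcal L^\dagger\mu_0\|^2. \tag{20}$$

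*Proof.* We extend the sequences in both directions.

For $k\ge n$, use exact steps $x_{k+1}=y_k$. By Lemma 4 and (14), all sequences then decay geometrically with a factor smaller than $r$.

For $k<0$, set all variables to zero, and redefine $x_0=\mathcal L^\dagger\mu_0/\alpha$. Now (12) and $g_k=\nabla F(y_k)$ hold for every $k\in\mathbb Z$.

On $|z|=r$, let
$$X=\sum_kx_{k+1}z^{-k},\qquad Y=\sum_ky_kz^{-k},\qquad G=\sum_kg_kz^{-k}.$$
By (12), $G=\mathcal LZ$ with $Z=\frac\alpha{1-z}X-\rho Y$. Write $\langle\cdot\rangle$ for the mean over the circle. Parseval's identity and (6) give
$$\langle S(Y,G)\rangle=\sum_kr^{-2k}S(y_k,g_k)\ge0,$$
$$\langle|1-z|^2S(Y,G)\rangle=\sum_kr^{-2k}S(y_{k+1}-y_k,\ g_{k+1}-g_k)\ge0.$$
By (8), $\omega_0\ge0$ and $\omega_1\ge0$. So Lemma 5 gives
$$\langle|1-z|^2P_z(Y,Z)\rangle\le-\big\langle(\omega_0|1-z|^2+\omega_1)\,S(Y,G)\big\rangle\le0.$$
By (18) and Parseval's identity, $\sum_{k\in\mathbb Z}r^{-2k}w_k\le0$.

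In this sum, $w_k=0$ for $k<-1$, $w_{-1}=-\alpha^{-2}\|\mathcal L^\dagger\mu_0\|^2$, and $w_0\ge-\|x_1-y_0\|^2$. For $k\ge n$ we have $w_k=\xi^2\|x_k-y_k\|^2$. Dropping the terms with $k>n$ gives (20). ∎

We now turn to the examples.

**Lemma 7 (Extremal runs).** Let the network be balanced, and suppose that one of the following holds.

(A) For one of the two signs, the corresponding inequality in (9) is an equality at $\sigma_\pm=s_\pm$. Here $r<1$, or $r=1$ and the sign is minus.

(B) $r<1$, and both inequalities in (9) are equalities at some $\sigma_->s_-$ and $\sigma_+=K\sigma_-<s_+$.

Then some costs and some run satisfy $\|x_k\|=r^k\|x_0\|>0$ for all $k$. In case (A), the costs are quadratic, and $x_k=(\pm r)^kx_0$.

*Proof. Step 1: one mode.* Fix a sign for which equality holds. Drop the subscript, and let $z=\pm r$. By balance, there is a vector $v$ with $\mathcal Lv=v/u$ whose node blocks have unit length. Let $v_0$ be a consensus vector with unit node blocks, supported on other coordinates of $\mathbb R^d$. For $t\ge0$ put
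$$\eta=h+\frac{u(\phi-hu)}{u^2+\sigma},\qquad Y=v+tv_0,\qquad Z=u\eta v+\phi tv_0,$$
$$G=\mathcal LZ=\eta v,\qquad X=\frac{1-z}\alpha(Z+\rho Y).$$
The sequences
$$x_k=z^{k-1}X,\qquad y_k=z^kY,\qquad g_k=z^kG,\qquad \mu_k=-g_k-\rho\mathcal Ly_k$$
satisfy (12), and $\mu_0$ is in the range of $\mathcal L$. Substituting $(\phi-hu)^2=R(u,\sigma)^2$ gives, at every node $i$,
$$S(Y_i,G_i)=\Sigma-mMt^2,\qquad \frac{P_z(Y,Z)}N=-\sigma\Sigma+\epsilon^2t^2,\qquad \Sigma:=\frac{\sigma^2\delta^2-u^2\epsilon^2}{\sigma(u^2+\sigma)}. \tag{21}$$

*Step 2: equality in (3).* In case (A), either $\Sigma=0$, or $\Sigma>0$ and $\sigma=\sigma_0$. Take $t^2=\Sigma/(mM)$. Both expressions in (21) then vanish, and $w_k=0$ by (18).

In case (B), $\Sigma_->0>\Sigma_+$. Take $t=0$ in both modes, and place the modes on disjoint coordinates. Add them, with weight $\sqrt{\Sigma_-}$ on the plus mode and $\sqrt{-\Sigma_+}$ on the minus mode. By (18) and (21), $w_k$ is a multiple of
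$$\Sigma_+\Sigma_-\big[(1+r)^2\sigma_--(1-r)^2\sigma_+\big]=0.$$

In both cases $\|x_k\|=r^k\|x_0\|$. Also $x_0\ne0$, since otherwise $w_0=(\xi^2-1)\|y_0\|^2<0$.

*Step 3: the costs.* Fix a node $i$, and put
$$p_k=\frac{My_{k,i}-g_{k,i}}{2\delta},\qquad q_k=\frac{g_{k,i}-my_{k,i}}{2\delta},$$
so that $y_{k,i}=p_k+q_k$. In case (A), $p_j^\top q_k=0$ for all $j,k$. In case (B),
$$4\delta^2p_j^\top q_k=r^{j+k}\,\Sigma_+\Sigma_-\big(1-(-1)^{j+k}\big).$$
This is nonpositive, and it vanishes for $j=k$.

Let $C_i$ be the span of $p_0$ in case (A), and the convex cone generated by $p_0$ and $p_1$ in case (B). Then $p_k\in C_i$, while $q_k$ lies in the polar cone and is orthogonal to $p_k$. So $p_k$ is the projection of $y_{k,i}$ onto $C_i$. The function
$$f_i(x)=\frac m2\|x\|^2+\delta\operatorname{dist}(x,C_i)^2$$
satisfies Assumption 1. Moreover, $\nabla f_i(0)=0$ and $\nabla f_i(y_{k,i})=my_{k,i}+2\delta q_k=g_{k,i}$. Thus $y_k=x'(\mu_k)$, as required. ∎

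**Proof of Theorem 1.**

*(a)* Let $r=r^\star$, which exists by Lemma 3. Along a run, $w_k\ge0$ and $\|x_1-y_0\|\le\xi\|x_0-y_0\|$. Lemmas 4 and 6 then give $\|x_k-y_k\|\le Br^k$ for all $k\ge0$. By (3), $\|x_{k+1}-x_k\|\le2Br^k$.

So $x_k$ and $y_k$ have a common limit $x_\infty$. By (12), $\mu_k$ converges too. It follows that $\mathcal Lx_\infty=0$ and that $\nabla F(x_\infty)$ is in the range of $\mathcal L$. These are the optimality conditions for (1), so $x_\infty=0$. Summing the increments gives (11).

For a random solver, all second moments are finite by induction. Inequality (20) holds for every outcome, and $\mathbb Ew_k\ge0$. Taking expectations gives the same estimates in mean square. The limits also exist almost surely, because the bounds are summable.

*(b)* Let $r=r^\star$. No pair satisfying (8) makes both inequalities in (9) strict, for otherwise a slightly smaller $r$ would be feasible. We show that (A) or (B) of Lemma 7 holds.

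Suppose (A) fails. Then (9a) is strict at $s_-$ and (9b) is strict at $s_+$. Since $s_-\le s_+$, we must have $s_+>Ks_-$.

Consider the pairs $(\sigma,K\sigma)$ with $\sigma\in[s_-,s_+/K]$. All of them satisfy (8). As $\sigma$ grows, the left side of (9a) strictly increases and that of (9b) strictly decreases. One such pair satisfies (9): take any pair satisfying (8)–(9), and let $\sigma$ be the point of the interval nearest to its $\sigma_-$.

If only one inequality were an equality at this $\sigma$, a small move of $\sigma$ would make both strict. So both are equalities, and $\sigma$ is interior to the interval. This is (B).

*(c)* On any network, take $d=1$ and centered costs $\eta x^2/2$ with $\eta\in\{m,M\}$. Use the solver $x_{k+1}=y_k-\xi(x_k-y_k)$. Along an eigenvector with eigenvalue $\lambda>0$, we have $y_{k+1}=y_k-ax_{k+1}$, where $a=\alpha/(\rho+\eta/\lambda)$. Each root of
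$$z^2+\big((1+\xi)a-(1-\xi)\big)z-\xi=0 \tag{22}$$
is real and gives a run $x_k=z^kx_0\ne0$.

For $(\eta,\lambda)=(m,\lambda_N)$, there is a root $z\le-1$ whenever $\alpha\ge2\frac{1-\xi}{1+\xi}(\rho+mu_-)$. This settles the first case of (10).

In the remaining range, $\alpha^\star\le\alpha<2(\rho+mu_-)$. The left side of (16) is continuous in $\xi$. It is at least $\rho+H$ at the given $\xi$, and its limit as $\xi\to0$ is smaller than $\rho+H$. So (16) holds for some $\xi'\in(0,\xi]$. Lemma 7(A), with $\xi'$ and $r=1$, gives a run $x_k=(-1)^kx_0\ne0$. This run also obeys (3) with $\xi$. ∎

**Remark.** Sharpness persists under the smoothness assumption of [1], although the costs in case (B) are only piecewise quadratic. Write the extremal run as $x_{k+1}=y_k+\xi O_k(x_k-y_k)$ with orthogonal matrices $O_k$. Mollify the costs, which preserves Assumption 1, and keep the same $O_k$. Any finite part of the run then changes by an arbitrarily small amount. So no bound $CBr^k$ with $r<r^\star$ and $C$ independent of the costs holds for smooth costs either.

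**Proof of Corollary 2.**

*(a)* Let $r$ be the stated number, so that $r-\xi/r=\kappa$. We have $0\le\kappa<1-\xi$, and hence $\sqrt\xi\le r<1$. Equation (22) has the root $-r$ for $(m,\lambda_N)$ or the root $r$ for $(M,\lambda_2)$. So $r$ is attained on every network, and $r^\star\ge r$.

It remains to show that $r$ is feasible. We have
$$\phi_-+\epsilon+\rho=\frac{\alpha r(1+\xi)}{(1+r)(r-\xi)},\qquad \phi_+-\epsilon+\rho=\frac{\alpha r(1+\xi)}{(1-r)(r+\xi)}.$$
So (17) is equivalent to $r-\xi/r\ge\kappa$, and it holds. Hence $\sigma_\pm=u_\pm\epsilon/\delta$ satisfy (9).

By (17), $\epsilon\le\rho+mu_-\le2mu_-$. So $\epsilon\delta\le mMu_-$, which means $\sigma_-\ge\sigma_0$. By (17) and $\rho\le mu_-$,
$$\sqrt K>\frac{a_-}{a_+}\ge\frac{\rho+mu_+}{\rho+mu_-}\ge\frac{u_-+u_+}{2u_-}\ge\sqrt{\frac{u_+}{u_-}}.$$
Thus (8) holds.

*(b)* Lemma 3 gives $1-r^\star\ge\Gamma/2$ and $1-r^\star<a_+\le\alpha/(\rho+hu_+)$. Let $r=r^\star$ and $t=\alpha/\alpha^\star$. It remains to show $1-r\le2(1-\xi^2)(1-t)$. Comparing (15) with (16), either $\epsilon\le\alpha^\star b_2$ or $tD(r)\le b_1$.

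In the first case,
$$1-t\ge1-\frac{r^2-\xi^2}{r(1-\xi^2)}=\frac{(1-r)(r+\xi^2)}{r(1-\xi^2)}\ge\frac{1-r}{1-\xi^2}.$$
In the second case, using $c\ge\xi^2$,
$$(1-t)D(r)\ge D(r)-b_1=(1-r)\Big[\frac1{2(1+r)}+\frac{(1+r)c}{1-\xi^2}\Big]\ge\frac{(1-r)D(r)}{2(1-\xi^2)}.$$

*(c)* The lower bound is (14). Let $r<1$ have $r^2$ strictly above it. Take $\sigma_\pm=\sigma_0$, so that $R(u,\sigma_0)\le hu+\theta\epsilon$. Choose $\rho=\alpha D(r)+\theta\epsilon$. Then (9a) holds, and
$$\phi_+-\theta\epsilon=2\alpha r\Big[\frac1{1-r^2}-\frac{\theta\xi}{r^2-\xi^2}\Big].$$
The bracket is positive. For large $\alpha$ the right side exceeds $2hu_+$, which gives (9b).

*(d)* By (13), $R_{\min}(\epsilon)\le u_-\delta+\theta\epsilon$. So (16) gives $\alpha^\star\ge(\rho+mu_-)/(b_1+\theta b_2)$. By (10), $\alpha^\star/\rho\to1/(b_1+\theta b_2)$ as $\rho\to\infty$. Finally, $b_1+\theta b_2<1$ is equivalent to $3\xi^2+2\theta\xi<1$, which is the stated bound on $\xi$. ∎

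## IV. Analysis of Distributed Augmented Lagrangian Methods

### A. Any number of inner iterations

For the Jacobi map, let $\rho>0$ and $q=\rho/(\rho+m)$. For the gradient map, let $0<\beta\le1/(M+\rho\lambda_N)$ and $q=1-\beta m$. The following lemma is a mean-square version of the inner estimates in [1].

**Lemma 8.** The deterministic methods satisfy (3) with $\xi=q^\tau$. The randomized methods satisfy (3) in mean square with $\xi=\exp(-\tau(1-q^2)/2)$.

*Proof.* The map $(\nabla F+\rho I)^{-1}$ is $1/(\rho+m)$-Lipschitz, and $\|W\|=1$. The function $L_a(\cdot;\mu)$ is $m$-strongly convex with an $(M+\rho\lambda_N)$-Lipschitz gradient. So both maps in (7) are $q$-Lipschitz, which proves the first claim.

Let $y=x'(\mu)$. Updating one uniformly chosen node gives a point $x^+$ with
$$\mathbb E\|x^+-y\|^2=\Big(1-\frac1N\Big)\|x-y\|^2+\frac1N\|T(x)-y\|^2\le\Big(1-\frac{1-q^2}N\Big)\|x-y\|^2.$$
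The number of updates is Poisson with mean $N\tau$, independently of the past and of the nodes chosen. Averaging over it gives the factor $\exp(-\tau(1-q^2))$. ∎

By Theorem 1, all four methods converge linearly whenever $\alpha<\alpha^\star$. This holds for every integer $\tau\ge1$ in the deterministic case, and for every real $\tau>0$ in the randomized case. Unlike in [1], the nodes need no bound on $\lambda_2$ to choose the parameters.

### B. Accelerated inner iterations

By Corollary 2(c), an outer factor of $1/2$ requires $\xi\le1/(3\theta)$. This restriction comes from measuring the inner error by distance. It disappears if the error is measured by function value. Put
$$\chi=\frac{\lambda_N}{\lambda_2},\qquad \Delta_k(x)=L_a(x;\mu(k))-\min L_a(\cdot;\mu(k)).$$

**Proposition 9.** Let $\alpha=\rho=3M/\lambda_2$, and replace (3) by $\Delta_k(x(k+1))\le\Delta_k(x(k))/256$. Then $\|x(k)-x^\bullet\|=O(2^{-k})$. The inner condition is met by $\lceil64\sqrt{\gamma\chi}\,\rceil$ steps of Nesterov's fast gradient method started at $x(k)$.

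*Proof.* Work in centered variables, and put
$$p_k=\sqrt{2\Delta_k(x_k)},\qquad \nu_k=\frac{\|\mu_k\|_{\mathcal L^\dagger}}{\sqrt\rho},\qquad \zeta_k=\frac{\|\mu_{k+1}-\mu_k\|_{\mathcal L^\dagger}}{\sqrt\rho}.$$
Strong convexity of $F$ gives $2\Delta_k(x)\ge m\|x-y_k\|^2+\rho\|x-y_k\|_{\mathcal L}^2$. Hence $\sqrt\rho\,\|x_{k+1}-y_k\|_{\mathcal L}\le p_k/16$. Here $r_0=1/4$, so Lemma 4 gives
$$\nu_{k+1}\le\frac{\nu_k}4+\frac{p_k}{16}.$$
Next,
$$\Delta_{k+1}(x)=\max_w\big\{\Delta_k(x)-\Delta_k(w)+(\mu_{k+1}-\mu_k)^\top(x-w)\big\}\le\Delta_k(x)+(\mu_{k+1}-\mu_k)^\top(x-y_k)+\frac{\zeta_k^2}2.$$
Taking $x=x_{k+1}$ and using $\zeta_k\le\nu_k+\nu_{k+1}$ gives
$$p_{k+1}\le\frac{p_k}{16}+\zeta_k\le\frac{p_k}8+\frac{5\nu_k}4.$$
So $\max\{4\nu_k,p_k\}$ is at least halved at each step. Also $\|x_k\|\le p_k/\sqrt m+\|\mu_k\|/m$, which proves the rate.

For a convex function with an $\ell$-Lipschitz gradient, $t$ fast gradient steps leave an optimality gap of at most $2\ell/(t+1)^2$ times the initial squared distance to the minimizer [18, Theorem 4.4]. Here $\ell=M+\rho\lambda_N\le4M\chi$. So $t$ steps multiply $\Delta_k$ by at most $16\gamma\chi/(t+1)^2$. ∎

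This proof uses only that $\mathcal L$ is positive semidefinite with the consensus vectors as its kernel. By [8, Section 4.2], some polynomial in $\mathcal L$ of degree $\lfloor\sqrt\chi\rfloor$ has these properties and has eigenvalue ratio at most $4$. With that polynomial in place of $\mathcal L$, each halving costs $O(\sqrt\gamma)$ gradient evaluations and $O(\sqrt{\gamma\chi})$ communications per node.

These orders match the lower bounds of [8], and a different algorithm already attains them [9]. Within the AL family, Proposition 9 removes both the dual momentum and the extra logarithmic factors of [6].

## V. Examples

**The simulation setting of [1].** There $\alpha=\rho=m$, $\gamma=49.55$ and $\lambda_N<1$. For the Jacobi method, condition (5) requires $\tau\ge8$.

With $\tau=1$ we have $\xi=1/2$ and $\alpha^\star>4m/3$, so Theorem 1 applies. Corollary 2(a) gives
$$1-r^\star=\frac{3r^\star}{2r^\star+1}\cdot\frac{\lambda_2}{\gamma+\lambda_2}.$$
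Since $r^\star>0.98$, this is within one percent of $1-r_0=\lambda_2/(\gamma+\lambda_2)$, the value for exact minimization.

**Quadratic costs are not always the worst.** Take
$$m=1,\quad M=\tfrac32,\quad \lambda_2=\tfrac1{10},\quad \lambda_N=1,\quad \xi=\tfrac1{10},\quad \rho=13,\quad \alpha=\tfrac{168}{11}=\tfrac23\alpha^\star.$$
At $r=1/2$ we get $\epsilon=35/11$, $\phi_-=-24/11$ and $\phi_+=200/11$. Both inequalities in (17) are equalities. So (9) forces $\sigma_-=140/11>\sigma_0$ and $\sigma_+=10\sigma_-$. Since $K=9$, the number $1/2$ is not feasible. Lemma 7(A) gives a run with factor $1/2$, so $r^\star>1/2$.

For quadratic costs, however, $G=AY$ in the proof of Lemma 6, with a fixed symmetric matrix $mI\preceq A\preceq MI$. Then $S(Y,G)\ge0$ at every $z$, and the condition $\omega_0\ge0$ is not needed. The worst factor over quadratic costs is therefore exactly $1/2$. On the four-node network of Section II, the larger factor $r^\star$ is attained by piecewise quadratic costs with $d=2$.

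## VI. Conclusion

For the inexact AL iteration (3)–(4), we determined the stability threshold and the worst-case convergence factor over the whole range of parameters. Any inner contraction $\xi<1$ is enough, provided that $\alpha<\alpha^\star$. Both quantities are exact as functions of $\lambda_2$ and $\lambda_N$, and on each balanced network. On an individual unbalanced network with $\rho\lambda_N>m$, we have proved only that $r^\star$ is an upper bound.
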